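\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vq}{{\bf q}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vr}{{\bf r}}
\newcommand{\vP}{{\bf P}}
\newcommand{\vB}{{\bf B}}
\begin{document}

\title{Curvature corrections to the bosonized Green's function of electrons in a
stochastic medium: all orders, all times, and arbitrary disorder strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosonization expresses the average Green's function of electrons in a
time-dependent Gaussian potential through a Debye-Waller factor, at the price of
linearizing the energy dispersion. We restore the quadratic term for real-time
potentials composed of damped modes. The corrections are controlled by a single
number $\eta$, the largest ratio of recoil energy to damping rate. We prove that
the Debye-Waller result is accurate to $\sqrt{3}\,\eta/2$ in the $L^1$ norm over
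frequency, and hence at all times, for every disorder strength, momentum and
dimension. The constant cannot be lowered below $1/2$. The corrections are given
to all orders with equally uniform remainder bounds, and their Borel sum
determines the exact Green's function for every finite $\eta$.
\end{abstract}
\maketitle

A quantum particle in a fluctuating potential is a classic problem in the theory
of disordered systems~\cite{Ovchinnikov,Girvin}. The average Green's function is
known in closed form if the potential is white noise in time, or if it is uniform
in space~\cite{Kuchinskii}. For finite correlation length and time,
Kopietz~\cite{Kopietz96} obtained a non-perturbative expression from
higher-dimensional bosonization. His result requires a linearized dispersion and
momentum transfers below a cutoff $q_c\ll k_F$. It comes without an error
estimate, and he posed the problem of retaining the second derivatives in the
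Schr\"odinger equation. In this work we solve that problem for the retarded
Green's function in a medium of damped modes. We obtain the curvature corrections
to all orders, with error bounds that depend neither on time nor on the strength
of the disorder.

In bosonization the electron moves along a straight line and accumulates a random
phase, whose Gaussian average is the Debye-Waller
factor~\cite{Kopietz96,KopietzBook}. Haldane~\cite{Haldane} suggested expanding
around the linearized theory in the inverse mass. Kopietz and
Castilla~\cite{Castilla}, building on the eikonal method of Fradkin~\cite{Fradkin},
calculated the leading curvature corrections, but did not bound the remainder.
Semiclassical corrections are also known for static potentials~\cite{Trappe}, and
the straight-line formula continues to be used for dynamic media~\cite{Budkov}.
Rigorous asymptotics of the average wave function have been obtained at weak
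disorder, on the kinetic time scale or somewhat beyond
it~\cite{Erdos,Bal,Chen,Duerinckx,Hernandez}. For Markovian potentials on a
lattice, dissipative generators have been used to prove diffusion at long
times~\cite{Pillet,Kang}. We borrow the idea of a dissipative generator, in the
form of damped auxiliary bosons~\cite{Tanimura}. To our knowledge, no earlier
estimate of the error of the Debye-Waller formula is uniform in both time and
disorder strength, even at lowest order.

We consider spinless non-interacting electrons in $d$ dimensions with
$\epsilon_\vk=\vk^2/2m$ and $\hbar=1$. They move in a real Gaussian potential with
zero mean and covariance
\begin{equation}
C(\vr,t)=\overline{U(\vr,t)U(0,0)}
=\int d\mu(\nu)\,e^{i\vq\cdot\vr-i\Omega t-\gamma|t|}.
\label{cov}
\end{equation}
A mode $\nu=(\vq,\Omega,\gamma)$ has wave-vector $\vq$, frequency $\Omega$ and
damping rate $\gamma>0$. The positive measure $\mu$ has finite mass
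$\sigma^2=C(0,0)$ and is invariant under the reflection
$(\vq,\Omega)\to(-\vq,-\Omega)$. Our only further assumption is that
\begin{equation}
\eta=\mathop{\rm ess\,sup}_{\mu}\frac{\vq^2}{2m\gamma}
\label{eta}
\end{equation}
is finite; we exclude the trivial case $\eta=0$. No patches are needed, and no
momentum cutoff if $\gamma$ grows like $\vq^2$. The time $t$ is real. We explain
below why the imaginary-time average of Ref.~\cite{Kopietz96} is unsuitable once
the curvature is kept.

For non-interacting fermions the anticommutator of two field operators is the
one-particle propagator. For any filling of the Fermi sea, the average retarded
Green's function therefore has the same form,
\begin{equation}
G(\vk,t)=-i\theta(t)\,e^{-i\epsilon_\vk t}g(t).
\end{equation}
If the sea is prepared at $t=0$ with occupations $n_\vk$, the particle and hole
propagators starting at that time are $(1-n_\vk)G$ and $n_\vk G$, up to sign.

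We define the time evolution by its Dyson series in $U$. This series converges in
mean square, because by Wick's theorem its $N$th term has second moment at most
$(2N-1)!!\,(\sigma t)^{2N}/N!^2$. Put $\vv=\vk/m$ and
$z=\gamma+i(\Omega-\vv\cdot\vq)$. Averaging the series gives $g(t)=g(t;i\eta)$,
where
\begin{equation}
g(t;\zeta)=\sum_{N=0}^\infty\frac{(-1)^N}{N!}
\prod_{j=1}^N\left[\int d\mu(\nu_j)\!\!\int\limits_{0<t_j<t_j'<t}\!\!\!
dt_j\,dt_j'\,e^{-z_j(t_j'-t_j)}\right]
\exp\left[-\frac{\zeta}{2m\eta}\int_0^t ds\,\vP(s)^2\right].
\label{series}
\end{equation}
Here $\vP(s)$ is the sum of the $\vq_j$ over all impurity lines with $t_j<s<t_j'$.
We have introduced a complex variable $\zeta$ with ${\rm Re}\,\zeta\ge0$. The
series is dominated by that of $e^{\sigma^2t^2/2}$. Hence $g(t;\zeta)$ is analytic
in the open half-plane and continuous on the closed one.

Linearizing the dispersion means setting $\zeta=0$. The series then exponentiates,
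\begin{equation}
g_0(t)=e^{Q(t)},\qquad Q(t)=-\int_0^t ds\,(t-s)\,C(\vv s,s),
\label{DW}
\end{equation}
which is the real-time form of the Debye-Waller factor of Ref.~\cite{Kopietz96}.
To obtain the coefficient $g_n$ of $(-\zeta)^n$, expand the last factor in
Eq.~(\ref{series}). Each of the $2n$ vectors in $\vP(s_1)^2\cdots\vP(s_n)^2$
selects a line, and the unselected lines sum to $e^Q$. With $b(s)=(1-e^{-zs})/z$
this gives
\begin{align}
g_n(t)&=\frac{e^{Q(t)}}{n!\,(2m\eta)^n}\int_{[0,t]^n}d^ns
\sum_{\pi}\prod_{I\in\pi}K_I,\label{gn}\\
K_I&=-\int d\mu\;\vq^{\otimes|I|}\,b(s_I^-)\,e^{-z(s_I^+-s_I^-)}\,b(t-s_I^+).
\nonumber
\end{align}
The sum runs over the partitions $\pi$ of the $2n$ vectors into blocks $I$. The
earliest and latest times in a block are $s_I^-$ and $s_I^+$, and tensor indices
are contracted as in the squares $\vP(s_j)^2$. In particular,
\begin{equation}
g_1(t)=\frac{e^{Q(t)}}{2m\eta}\int_0^t ds\left\{
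\Big[\int d\mu\;\vq\,b(s)b(t-s)\Big]^2-\int d\mu\;\vq^2\,b(s)b(t-s)\right\}.
\label{g1}
\end{equation}
If the support of $\mu$ is not compact, Eq.~(\ref{gn}) means the limit over
increasing compact restrictions; we show below that it exists.

We measure the remainders
$R_n(t;\zeta)=g(t;\zeta)-\sum_{j<n}(-\zeta)^jg_j(t)$ by the $L^1$ norm of the
corresponding retarded function of frequency,
\begin{equation}
\|f\|_1=\sup_{\delta>0}\int\frac{d\omega}{2\pi}
\left|\int_0^\infty dt\,e^{i\omega t-\delta t}f(t)\right|.
\end{equation}
By Fourier inversion, $\sup_t|f(t)|\le\|f\|_1$ for bounded continuous $f$. Our
main result is the following. {\it For every medium (\ref{cov}) with finite
$\eta$, every $\vk$ and $d$, and all ${\rm Re}\,\zeta\ge0$,}
\begin{equation}
\|R_1\|_1\le\frac{\sqrt3}{2}\,|\zeta|,\qquad
\|R_2\|_1\le\frac32\,|\zeta|^2,
\label{main12}
\end{equation}
{\it and for all $n\ge1$}
\begin{equation}
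\|R_n\|_1\le(n-1)!\,(150\,|\zeta|)^n .
\label{mainn}
\end{equation}
The physical Green's function corresponds to $|\zeta|=\eta$. The disorder strength
$\sigma$ does not appear. Estimating Eq.~(\ref{series}) term by term would instead
give constants that grow exponentially with $\sigma^2t^2$.

The proof has four steps. Until the end of the last one we assume that $\mu$ is
supported in a compact subset of $\{\gamma>0\}$. We use $\eta$ only through the
inequality $\vq^2\le2m\eta\gamma$.

In the first step we represent Eq.~(\ref{series}) as a dissipative evolution in
the frame of the electron~\cite{LLP,Tanimura}. Take the bosonic Fock space over
$L^2(\mu)$, with vacuum $|0\rangle$ and number operator $\hat N$. Let
$\phi=a(1)+a^\dagger(1)$ be the field of the constant function. On states of bosons
$\nu_1,\dots,\nu_N$ define the multiplication operators
\begin{equation}
Z=\sum_jz_j,\quad \Gamma=\sum_j\gamma_j,\quad \vP=\sum_j\vq_j,\quad
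W=\frac{\vP^2}{2m\eta},\quad w=\frac{W}{\Gamma},
\end{equation}
with $w=0$ on the vacuum. Consider the equation
\begin{equation}
\partial_t\psi=-(Z+i\phi+\zeta W)\psi+\Gamma^{1/2}F(t).
\label{evol}
\end{equation}
Let $\psi(t;\zeta)$ be its solution for $F=0$ and $\psi(0)=|0\rangle$. Expanding in
$\phi$ and applying Wick's theorem reproduces Eq.~(\ref{series}), so
$g(t;\zeta)=\langle0|\psi(t;\zeta)\rangle$.

The unbounded operators cause no difficulty. On a unit vector with $N$ bosons, the
$n$th term of the expansion in $\phi$ produces at most $N+n$ bosons and has norm
at most
\begin{equation*}
\frac{(2\sigma t)^n}{n!}\sqrt{\frac{(N+n)!}{N!}}
\le\frac{2^{(N+n)/2}(2\sigma t)^n}{\sqrt{n!}} .
\end{equation*}
The evolution therefore preserves the space of vectors on which every
$e^{a\hat N}$ is defined. All operators above preserve this space too, being
polynomially bounded in $\hat N$. On finite time intervals we may thus calculate
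freely.

Since $\phi$ is symmetric and ${\rm Re}\,\zeta W\ge0$, Eq.~(\ref{evol}) implies
\begin{equation}
\tfrac12\partial_t\|\psi\|^2+\|\Gamma^{1/2}\psi\|^2
\le{\rm Re}\,\langle\Gamma^{1/2}\psi|F\rangle .
\label{energy}
\end{equation}
For Fock-space valued functions of time put $\|F\|_2^2=\int dt\,\|F(t)\|^2$. We work
on an arbitrary interval $[0,t_0]$. Our bounds will not depend on $t_0$, so they
extend to $[0,\infty)$. Define $u(\zeta)=\Gamma^{1/2}\psi(\cdot\,;\zeta)$. Let
$T(\zeta)$ map $F$ to $\Gamma^{1/2}\psi$, where $\psi$ solves Eq.~(\ref{evol}) with
$\psi(0)=0$. Integrating Eq.~(\ref{energy}) over time gives
\begin{equation}
\|u(\zeta)\|_2^2\le\tfrac12,\qquad\|T(\zeta)\|\le1 .
\label{smooth}
\end{equation}
These are smoothing estimates in the sense of Kato~\cite{Kato}. The coupling $\phi$
has dropped out of them. Write $T=T(0)$ and $u_0=u(0)$. Treating
$-\zeta W\psi=-\zeta\Gamma^{1/2}wu$ as a source, we also obtain
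\begin{equation}
u(\zeta)=u_0-\zeta\,Tw\,u(\zeta).
\label{LS}
\end{equation}

In the second step we show that, although $w$ is unbounded, it is of order unity
in the relevant states:
\begin{equation}
\|wu(\zeta)\|_2^2\le\tfrac32,\qquad\|e^{w/8}u(\zeta)\|_2\le1
\qquad\text{for real }\zeta\ge0 .
\label{tail}
\end{equation}
For such $\zeta$ we have $e^{-\zeta Ws}=\mathbb E\,e^{i\vP\cdot\vB_s}$, where $\vB$
is a Brownian motion with variance $\zeta/(m\eta)$ per component and unit time.
Insert this between successive factors of $\phi$ in the expansion of $\psi$.
Because the increments of $\vB$ are independent, we find
$\psi=\mathbb E\,\psi_\vB$, where $\psi_\vB=e^{i\vP\cdot\vB_t}\chi$ and
\begin{equation*}
\partial_t\chi=-\big(Z+ie^{-i\vP\cdot\vB_t}\phi\,e^{i\vP\cdot\vB_t}\big)\chi,
\qquad\chi(0)=|0\rangle .
\end{equation*}
The argument leading to Eq.~(\ref{smooth}) gives
$\|\Gamma^{1/2}\psi_\vB\|_2^2\le1/2$ for every path. Moreover, the equation for
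$\chi$ describes independent driven oscillators, so $\psi_\vB$ is a coherent state,
\begin{equation}
\psi_\vB(t)=c(t)\,e^{a^\dagger(\alpha_t)}|0\rangle,\qquad
\alpha_t(\nu)=-i\int_0^tds\,e^{-z(t-s)+i\vq\cdot(\vB_t-\vB_s)},
\label{coh}
\end{equation}
with a scalar $c(t)$.

Reflection of $\nu$ takes $\alpha_t$ to $-\alpha_t^*$. Both $\Gamma$ and the
$N$-boson weight $\prod_j|\alpha_t(\nu_j)|^2d\mu(\nu_j)$ are therefore invariant
under reflection of {\it any single} boson. Also,
$w\le\vP^2/\sum_j\vq_j^2$ by Eq.~(\ref{eta}). For increasing $f\ge0$, we may thus
bound $\langle\psi_\vB|\Gamma f(w)|\psi_\vB\rangle$ by replacing $f(w)$ with the
average of $f(Y)$ over independent signs $\varepsilon_j=\pm1$, where
\begin{equation*}
Y=\Big(\sum_j\varepsilon_j\vq_j\Big)^2\Big/\sum_j\vq_j^2
\end{equation*}
(and $Y=0$ if all $\vq_j$ vanish). Taking Cartesian components, $Y$ is a convex
combination of variables $(\sum_j\varepsilon_jc_j)^2$ with $\sum_jc_j^2=1$. The
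moments of each can only increase if the signs are replaced by standard Gaussians;
this is Khintchine's inequality. By convexity, the sign averages of $Y^2$ and
$e^{Y/4}$ are at most their Gaussian values $3$ and $\sqrt2$. Hence
\begin{equation*}
\|w\Gamma^{1/2}\psi_\vB\|_2^2\le\tfrac32,\qquad
\|e^{w/8}\Gamma^{1/2}\psi_\vB\|_2^2\le\tfrac{\sqrt2}{2}.
\end{equation*}
Averaging over $\vB$ with the triangle inequality proves Eq.~(\ref{tail}).

In the third step we bound the vectors $y_n=w(Tw)^nu_0$ that arise on iterating
Eq.~(\ref{LS}). We claim that
\begin{equation}
\|y_n\|_2\le200\cdot150^n\,n!\,.
\label{yn}
\end{equation}
The idea is to cut $w$ off, and to carry the estimate (\ref{tail}) from the
positive axis to a circle in the complex $\zeta$-plane. For $L=0,1,2,\dots$ put
\begin{equation*}
w_L=\min(w,L),\quad x_L=(1+\zeta Tw_L)^{-1}u_0,\quad p_L=w_Lx_L,\quad
f_L=p_{L+1}-p_L .
\end{equation*}
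These functions of $\zeta$ are analytic on the disc $|\zeta|\le r_L=1/(2L+2)$.
There the inverses of $1+\zeta Tw_L$ and $1+\zeta w_{L+1}T$ have norm at most $2$.
From $x_L=u_0-\zeta Tp_L$ we obtain
\begin{equation*}
(1+\zeta w_{L+1}T)f_L=(w_{L+1}-w_L)x_L .
\end{equation*}
Let $\Pi_L$ project onto $w>L$. Since $0\le w_{L+1}-w_L\le\Pi_L$, on the whole disc
\begin{equation}
\|f_L\|_2\le2\|\Pi_Lx_L\|_2\le2\sqrt2<8 .
\label{disc}
\end{equation}
On the radius $0\le\zeta\le r_L$ we can do much better. By Eq.~(\ref{LS}),
\begin{equation*}
(1+\zeta Tw_L)(x_L-u)=\zeta T(w-w_L)u .
\end{equation*}
Using $w-w_L\le3e^{(w-L)/8}$, $2r_L\le1$ and Eq.~(\ref{tail}), we find
$\|x_L-u\|_2\le3e^{-L/8}$. Equation~(\ref{tail}) also gives
$\|\Pi_Lu\|_2\le e^{-L/8}$. The first inequality in Eq.~(\ref{disc}) now yields
\begin{equation}
\|f_L\|_2\le8e^{-L/8}\qquad(0\le\zeta\le r_L).
\label{radius}
\end{equation}

We interpolate between Eqs.~(\ref{disc}) and (\ref{radius}) as in the
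two-constants theorem. Put $\zeta=r_L\xi^2$ with $\xi$ in the upper half of the
unit disc, where $\ln\|f_L\|_2$ is subharmonic. The harmonic function
\begin{equation*}
h(\xi)=1-\frac2\pi\arctan\frac{2\,{\rm Im}\,\xi}{1-|\xi|^2}
\end{equation*}
equals $1$ on the diameter and $0$ on the arc, so
$\ln\|f_L\|_2\le\ln8-Lh/8$. For $|\xi|^2=1/3$ we have $h\ge1/3$. Therefore
$\|f_L\|_2\le8e^{-L/24}$ on the entire circle $|\zeta|=1/(6L+6)$. By Cauchy's
estimate, the $n$th Taylor coefficients of the $f_L$ have norms summing to at most
\begin{equation*}
8\cdot6^n\sum_{L=0}^\infty(L+1)^ne^{-L/24}
\le\frac{8\cdot6^n\,n!}{(1-e^{-1/24})^{n+1}}\le200\cdot150^n\,n!\,.
\end{equation*}
We used $(L+1)^n\le n!\binom{L+n}{n}$ and $1-e^{-1/24}\ge1/25$.

As $p_0=0$, the coefficient $p_{L,n}=w_L(Tw_L)^nu_0$ of $(-\zeta)^n$ in $p_L$
converges for $L\to\infty$, and its limit obeys the same bound. For $n=0$ the limit
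is $y_0$. If $p_{L,n-1}\to y_{n-1}$, then $p_{L,n}=w_LTp_{L,n-1}$ satisfies
$(1-\Pi_M)p_{L,n}\to(1-\Pi_M)wTy_{n-1}$ for every fixed $M$. Hence the limit is
$y_n$, and Eq.~(\ref{yn}) follows by induction.

In the fourth step we return to the Green's function. Define the convolution
\begin{equation*}
(F\star F')(t)=\int_0^tds\,\langle F^*(t-s)|F'(s)\rangle,
\end{equation*}
where the asterisk denotes complex conjugation of the Fock-space wave functions.
The Plancherel and Cauchy-Schwarz inequalities give
$\|F\star F'\|_1\le\|F\|_2\|F'\|_2$. The adjoint of $Z+i\phi+\zeta W$ is its complex
conjugate. By Duhamel's formula, the solution of Eq.~(\ref{evol}) with zero initial
value thus has vacuum component $u(\zeta)\star F$.

Let $\psi_0=\psi(\cdot\,;0)$. For $j\ge1$ let $\psi_j$ solve Eq.~(\ref{evol}) at
$\zeta=0$, with source $W\psi_{j-1}$ and zero initial value. These are the
coefficients of $(-\zeta)^j$ in $\psi$, so $\langle0|\psi_j\rangle=g_j$ and
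$W\psi_j=\Gamma^{1/2}y_j$. The difference
$\rho_n=\psi-\sum_{j<n}(-\zeta)^j\psi_j$ solves Eq.~(\ref{evol}) with
$F=(-\zeta)^ny_{n-1}$. Consequently
\begin{equation}
R_n=(-\zeta)^n\,u(\zeta)\star y_{n-1}.
\label{Rn}
\end{equation}
Equations (\ref{smooth}) and (\ref{yn}) now give Eq.~(\ref{mainn}), because
$200/\sqrt2<150$. For $n=1$ we use $\|y_0\|_2^2\le3/2$ from Eq.~(\ref{tail}) and
obtain the first bound in Eq.~(\ref{main12}). For the second, note that $\rho_2$
also solves the equation at $\zeta=0$ with source $-\zeta W\rho_1$, and that
$\Gamma^{1/2}\rho_1=-\zeta T(\zeta)y_0$. Hence
\begin{equation*}
R_2=\zeta^2\,y_0\star T(\zeta)y_0,\qquad\|R_2\|_1\le\tfrac32|\zeta|^2 .
\end{equation*}

Finally, for general $\mu$, restrict it to increasing reflection-invariant compact
sets, keeping $\eta$ fixed. By dominated convergence in Eq.~(\ref{series}),
$g(t;\zeta)$ converges. Suppose that $g_0(t),\dots,g_{n-1}(t)$ converge. By
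Eq.~(\ref{mainn}), $g_n(t)$ differs from the convergent quantity
$R_n/(-\zeta)^n$ by at most a constant times $|\zeta|$, uniformly in the
restriction. As $\zeta$ is arbitrary, $g_n(t)$ converges as well. The remainders
thus converge pointwise and boundedly, and Fatou's lemma preserves
Eqs.~(\ref{main12}) and (\ref{mainn}). This completes the proof.

For small $\eta$, truncating the expansion at $n=\lfloor1/(150\eta)\rfloor\ge1$
leaves an error of at most $e^{2-1/(150\eta)}$. We have not tried to optimize the
number $150$. For arbitrary $\eta$ we use the Nevanlinna-Sokal
theorem~\cite{Sokal}. It concerns a function that is analytic in a disc
${\rm Re}(1/\zeta)>c>0$ and whose remainders there are bounded by
$AK^nn!\,|\zeta|^n$. The theorem states that the Borel transform converges for
$|x|<1/K$, continues analytically along the positive axis, and returns the function
in that disc by Laplace transformation. Equation~(\ref{mainn}) supplies the
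hypothesis for every $c$. Continuity up to the imaginary axis then gives
\begin{equation}
g(t)=\lim_{\delta\to0^+}\frac1{\delta+i\eta}\int_0^\infty dx\,
e^{-x/(\delta+i\eta)}\,{\cal B}(x,t),\qquad
{\cal B}(x,t)=\sum_{n=0}^\infty\frac{(-x)^n}{n!}\,g_n(t),
\label{borel}
\end{equation}
where ${\cal B}$ is continued from $|x|<1/150$. {\it The expansion around
bosonization therefore determines the exact average Green's function, however large
the curvature or the disorder.}

The bounds carry over to the spectral function
$A(\omega)=\pi^{-1}{\rm Re}\int_0^\infty dt\,e^{i\omega t}g(t)$, with $\omega$
measured from $\epsilon_\vk$. Its bosonized form $A_0$ satisfies
$\int d\omega\,|A-A_0|\le\sqrt3\,\eta$. Reflecting all modes in
Eq.~(\ref{series}) shows that the $g_n$ are real. Hence $A_0$ is even in $\omega$
and the first correction is odd. To leading order the curvature only skews and
shifts the line, and bosonization gives the even part of $A$ to within $3\eta^2$
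in $L^1$.

At $\zeta=i\eta$, the proof of Eq.~(\ref{main12}) uses only that $W$ is a real
function of $\vP$ with $|W|\le\vP^2/(2m\eta)$. It therefore applies to any
dispersion whose Hessian has norm at most $1/m$. One puts
$\vv=\nabla\epsilon_\vk$ and
$\eta W=\epsilon_{\vk-\vP}-\epsilon_\vk+\vv\cdot\vP$, and takes
$g_1=\langle0|\psi_1\rangle$.

We now explain why we work in real time. With curvature, the Matsubara average
defined in Ref.~\cite{Kopietz96} need not exist, for the same reason that zeros of
the fermion determinant cause divergences in Monte Carlo estimators~\cite{Shi}.
At inverse temperature $\beta$ take
$U=2a\cos(\vq\cdot\vr-2\pi\tau/\beta+\vartheta)$, with $ae^{i\vartheta}$ a centered
isotropic complex Gaussian. In $d\ge2$ choose $\vk$ on the Fermi surface with
$\vk\cdot\vq=\vq^2/2$, and put $E=\vq^2/m$. The states with momentum $\vk+j\vq$ and
frequency $(2j+1)\pi/\beta$ form a chain. On it the inverse Green's function has
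hopping of modulus $a$ and diagonal entries
\begin{equation*}
d_j=i(2j+1)\pi/\beta-j(j+1)E/2=d_{-1-j}^{\,*}.
\end{equation*}
Let $J$ be its restriction to $j\ge1$, which is invertible because its imaginary
part is positive. Put $\Delta(a)=d_0-a^2(J^{-1})_{11}$. This is a smooth function
with ${\rm Im}\,\Delta\ge\pi/\beta$. Eliminating both half-chains gives
\begin{equation*}
{\cal G}(\vk,i\pi/\beta)=\frac{\Delta^*}{|\Delta|^2-a^2}.
\end{equation*}
The denominator is positive at $a=0$. At $a=E/4$ we have
$\|J^{-1}\|\le1/(E-2a)=2/E$, so $|\Delta|\le\pi/\beta+E/8$. If $\beta E>8\pi$, the
denominator is then negative. It therefore vanishes at some $a_*$ in between, and
near that point $|{\cal G}|\ge{\rm const}/|a-a_*|$. Thus
$\overline{|{\cal G}|}=\infty$ at low temperature, however small $|\vq|/k_F$ is.

Static disorder has $\gamma=0$, but the motion of the electron can supply the
damping. Consider the usual curved patch, with excitation energy
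$v_Fp_\parallel+{\bf p}_\perp^2/2m$ and $k_F=mv_F$. Let the static potential have
the Ornstein-Zernike spectrum $C_\vq=S(\vq_\perp)/(\vq^2+\kappa^2)$, where
$S\ge0$ is even, bounded, and supported in $|\vq_\perp|\le q_c$. Only $\vP_\perp$
now enters the last factor of Eq.~(\ref{series}). Each $q_\parallel$ can be
integrated out,
\begin{equation*}
\int\frac{dq_\parallel}{2\pi}\,\frac{e^{iv_Fq_\parallel t}}{\vq^2+\kappa^2}
=\frac{e^{-v_F\lambda|t|}}{2\lambda},\qquad
\lambda=\sqrt{\vq_\perp^2+\kappa^2}.
\end{equation*}
The result is the series for damped modes with $\vq=\vq_\perp$ and
$z=\gamma=v_F\lambda$. Equations (\ref{main12}), (\ref{mainn}) and (\ref{borel})
therefore hold in this static problem, with $\eta\le q_c/2k_F$.

Covariances outside the class (\ref{cov}) still obey a weaker estimate. Let
$|\vq|\le q_c$, and let the one-boson evolution be any contraction semigroup that
conserves $\vq$ and respects the reflection symmetry. The full evolution is again
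a contraction, since this holds for $\phi$ cut off at finite $\hat N$ and the
expansion in $\phi$ converges. In the coherent state $\psi_0$ the boson number is
Poisson distributed with mean $\bar n=\|\alpha_s\|^2$. The sign average bounds
$|\vP|^4$ by $3q_c^4\hat N^2$, so Duhamel's formula gives
\begin{equation}
|g(t)-e^{Q(t)}|\le\frac{\sqrt3\,q_c^2}{2m}\int_0^tds\,
\sqrt{\bar n(\bar n+1)}\;\|\psi_0(s)\|.
\label{general}
\end{equation}
By Bochner's theorem, every continuous covariance has the form (\ref{cov}) with
$\gamma=0$. Equation~(\ref{general}) then holds with $\|\psi_0\|=1$ and
$\bar n=2|Q(s)|$.

Noise with finite memory $\tau_0$, which may be arbitrarily smooth, admits a bound
for all times. Suppose that for $t\ge0$
\begin{equation*}
C(\vr,t)=\int d\mu(\vq)\,e^{i\vq\cdot\vr}\int_0^\infty ds\,
\varphi_\vq^*(s)\,\varphi_\vq(s+t),
\end{equation*}
with $\mu$ even and $\varphi_{-\vq}=\varphi_\vq^*$ supported in $[0,\tau_0]$. Use
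the field of $\varphi$ as $\phi$. Replace $e^{-zt}$ by $e^{i\vv\cdot\vq t}$ times the
left shift on $L^2(0,\infty)$. Then $\bar n\le\sigma^2\tau_0^2$, where
$\sigma^2=C(0,0)$, and $\alpha_s$ is constant for $s\ge\tau_0$. From that time on,
$\|\psi_0\|=e^{Q+\bar n/2}$ decays at the rate
$1/2\tau_{\rm el}=\int_0^\infty ds\,C(\vv s,s)$. If this rate is positive, the
right-hand side of Eq.~(\ref{general}) never exceeds
\begin{equation*}
\frac{\sqrt3\,q_c^2}{2m}\,(\tau_0+2\tau_{\rm el})\,\sigma\tau_0
\sqrt{1+\sigma^2\tau_0^2}\,.
\end{equation*}

We turn to examples of damped media. Multiplying any continuous covariance with
$|\vq|\le q_c$ by $e^{-\gamma|t|}$ gives $\eta\le q_c^2/2m\gamma$. For
$\gamma=v_Fq_c$ this is $q_c/2k_F$, the small parameter assumed in
Ref.~\cite{Kopietz96}. For $\gamma\to\infty$ we recover the exactness of
Eq.~(\ref{DW}) for white noise. Diffusive modes with $\gamma=D(\vq^2+\kappa^2)$, as
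in the electrolyte of Ref.~\cite{Budkov}, have $\eta\le1/2mD$ without any cutoff.
When $mD\gg1$, bosonization is therefore accurate even if the potential has
short-range correlations and backscatters the electron.

The last example shows that the first bound in Eq.~(\ref{main12}) is sharp up to
its constant. Take two modes $\pm\vq_0$ of weight $\sigma^2/2$ each, with
$\Omega=\vv\cdot\vq$, so that $z=\gamma$. Then
\begin{equation*}
Q=-\frac{\sigma^2}{\gamma^2}\,(\gamma t-1+e^{-\gamma t}),\qquad
g_1=-\gamma\sigma^2e^Q\int_0^tds\,b(s)b(t-s).
\end{equation*}
For $\sigma\to0$ at fixed $x=\sigma^2t/\gamma$, the function $g_1$ converges
boundedly to $-xe^{-x}$. The norm $\|\cdot\|_1$ is invariant under rescaling of
time, and $\|xe^{-x}\|_1=1/2$. Fatou's lemma and the bound on $R_2$ give
\begin{equation}
\liminf_{\sigma\to0}\|g-e^Q\|_1\ge\tfrac12\eta-\tfrac32\eta^2 .
\label{lower}
\end{equation}
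The best universal constant thus lies between $1/2$ and $\sqrt3/2$. Since $\vk$ is
arbitrary here, we may fix $\eta=1/6$ and let $|\vq_0|/k_F\to0$, while the
right-hand side stays at $1/24$. The condition $q_c\ll k_F$ alone therefore does
not make bosonization accurate in a dynamic medium.

To conclude, we have removed the linearization from the bosonized retarded Green's
function of electrons in a Gaussian medium of damped modes. Its error is governed
by the ratio of recoil energy to damping rate, uniformly in time, momentum,
dimension and disorder strength. Equation~(\ref{gn}) gives the corrections to all
orders, Eq.~(\ref{mainn}) bounds the remainders, and Eq.~(\ref{borel}) recovers the
exact answer.

Our proof relies on damping. For static disorder with the full parabolic dispersion
we have only the finite-time bound (\ref{general}). We have not treated
electron-electron interactions, for which curvature also makes the auxiliary field
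non-Gaussian~\cite{Castilla}. Nor have we treated averages of two Green's
functions, which are needed for the evolving momentum distribution and for weak
localization.

\end{document}
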